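\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Oinf}{\mathcal{O}_{\infty}}
\newcommand{\Kinf}{K_{\infty}}
\newcommand{\Cinf}{\mathbb{C}_{\infty}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
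\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\pDMF}{\varphi_{\mathrm{DMF}}}
\newcommand{\pZ}{\varphi_{\mathrm{HC},\Z}}
\newcommand{\pF}{\varphi_{\mathrm{HC},\Fp}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The rank of the Hecke pairings over function fields]{The rank of the pairings between Hecke algebra and modular forms over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over $\Fq(T)$, the first coefficient pairs the Hecke algebra of level $\nn$ with Drinfeld modular forms of weight $2$, and also with $\Z$-valued harmonic cochains. Armana showed that neither pairing is perfect when $\nn$ is prime of degree $d\geq 5$. We determine all the levels for which they are perfect. We prove that they have the same rank in characteristic $p$. For fixed $q=p^e$ and arbitrary level, this rank has order of magnitude $d^{e(p-1)}$, whereas the dimension of the space of forms is exponential in $d$. For $q=2$ and prime level of degree $d\geq3$, the rank is exactly $2d-4$. The upper bounds come from degenerating the Frobenius structure of vector bundles on the projective line.
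\end{abstract}

\maketitle

\section{Introduction}

For a classical cusp form $f$, the identity $a_1(T_nf)=a_n(f)$ puts the Hecke algebra in perfect duality with the space of cusp forms. This paper measures how much of that duality survives over function fields.

\smallskip
Let $q=p^e$ with $p$ prime, let $A=\Fq[T]$, and let $\nn$ be a non-zero ideal of $A$ of degree $d$. Two spaces of weight $2$ are attached to $\Gamma_0(\nn)$:
\begin{itemize}
\item the $\Cinf$-space $M_{2,1}^{0,0}(\nn)$ of doubly cuspidal Drinfeld modular forms of type $1$, whose expansions at infinity start with $b_1(f)t^q$;
\item the $\Z$-module $H=\mathcal H_0(\nn,\Z)$ of cuspidal harmonic cochains, with first Fourier coefficient $c_1(F)$.
\end{itemize}
Both have rank $g(\nn)$, the genus of $X_0(\nn)$. Writing $\TT(\nn,\Cinf)$ and $\TT(\nn,\Z)$ for their Hecke algebras, we have the pairings
\begin{align*}
\pDMF&:\TT(\nn,\Cinf)\times M_{2,1}^{0,0}(\nn)\to\Cinf,&(\theta,f)&\mapsto b_1(\theta f),\\
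\pZ&:\TT(\nn,\Z)\times H\to\Z,&(\theta,F)&\mapsto c_1(\theta F).
\end{align*}
Let $\pF$ be the reduction of $\pZ$ modulo $p$, and let $r(\nn)$ be the rank of $\pF$.

\smallskip
The following was known. Gekeler \cite[Thm.~3.17]{Gek} proved that $\pZ$ is perfect over $\Z[p^{-1}]$, so it is perfect over $\Z$ exactly when $r(\nn)=g(\nn)$. Papikian and Wei \cite[Thm.~4.1]{PW} proved that this holds for $d=3$. Armana \cite{Arm11} described the Hecke module generated by $b_1$ in terms of $t$-expansions, and proved that $\pDMF$ is perfect for primes of degree $3$. In \cite{Arm24} she proved that neither pairing is perfect for primes of degree $\geq5$, by finding one non-zero element common to the two left-kernels. She asked about primes of degree $4$, about composite levels, and about the dimension of the kernels.

\smallskip
Our first result answers the first two questions.

\begin{theo}\label{th-perfect}
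For every level $\nn$, the pairing $\pDMF$ has rank $r(\nn)$. Each of the pairings $\pDMF$ and $\pZ$ is perfect if and only if one of the following holds:
\begin{enumerate}
\item $d\leq3$;
\item $d=4$ and $\nn$ is square-free with no factor of degree $1$;
\item $q=2$ and $\nn=(T^2+T+1)^2$.
\end{enumerate}
\end{theo}

The second result concerns the third question. For $d\geq3$, let
\[
\rho(q,d)=\sum_{i=0}^{d-3}\binom{d-3}{i}\binom{q+d-3-i}{d-2},
\]
which is the coefficient of $Z^{q-1}$ in $(1+Z)^{d-3}/(1-Z)^{d-1}$.

\begin{theo}\label{th-rank}
Suppose that $d\geq3$.
\begin{enumerate}
\item There is a constant $C_q$ such that, for fixed $q$ and arbitrary levels with $d\to\infty$,
\[
\frac{1-o(1)}{(p-1)!^{\,e}}\;d^{\,e(p-1)}\ \leq\ r(\nn)\ \leq\ C_q\,d^{\,e(p-1)}.
\]
\item For every $\nn$ we have $r(\nn)\leq\binom{2d+q-6}{q-1}$. If $\nn$ is square-free, then $r(\nn)\leq\rho(q,d)$.
\item If $q=2$ and $\nn=(N)$ is prime, then $r(\nn)=\rho(2,d)=2d-4$. The quotient of $\TT(\nn,\Z)\otimes\FF_2$ by the left-kernel is isomorphic, via $T_m\mapsto m$, to
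\[
A\Big/\Big(\frac{N-1}{T^2+T}\Big)^2 .
\]
\end{enumerate}
\end{theo}

The right-kernel of $\pDMF$ and both kernels of $\pF$ have dimension $g(\nn)-r(\nn)$. This is also the minimal number of generators of the cokernel of $\pZ$. Since $g(\nn)$ grows exponentially with $d$, these kernels have dimension $(1-o(1))g(\nn)$. The theorem is also informative in small degree: for a prime of degree $5$, the kernels have dimension at least $(q^3+2q)/3$, while $g(\nn)=q^3+q$.

\smallskip
The proofs start by viewing a harmonic cochain as a measure on $\Kinf/A$. Both pairings only involve moments of degree $q-1$ in the digits of the variable. The main step is to show that these moments are determined by those in the first $2d-4$ digits (Theorem~\ref{th-sturm}). This resembles the Sturm bounds of Armana and Wei \cite{AW} for complex-valued cochains, but here both the hypothesis and the conclusion concern only moments of low degree modulo $p$.

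For this step we attach to a cochain a function on pairs $(\cE,\tau)$, where $\cE$ is a vector bundle on $\PP^1$ and $\tau$ a Frobenius structure. The function is homogeneous of degree $d-3$ in $\tau$. It extends to the locus $\det\tau=0$, and its values there are the moments. The bound then comes from comparing degrees on a complete intersection. The idea of letting $\det\tau$ vanish goes back to Drinfeld's compactification of shtukas \cite{Dri}.

\smallskip
Sections~\ref{sec-not} and~\ref{sec-prelim} contain notations and background. In Section~\ref{sec-pairings} we compare the two pairings and prove the lower bound. Section~\ref{sec-bundles} contains the geometric argument, and Section~\ref{sec-upper} deduces the upper bounds. Theorem~\ref{th-perfect} is proved in Section~\ref{sec-perfect}. Section~\ref{sec-two} treats $q=2$ and states what remains open.

\section{Notations}\label{sec-not}

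Let $K=\Fq(T)$, $\pi=1/T$, $\Kinf=\Fq((\pi))$ and $\Oinf=\Fq[[\pi]]$, with $|T|=q$. Let $\Cinf$ be a completed algebraic closure of $\Kinf$ and $\Omega=\Cinf-\Kinf$. The monic generator of $\nn$ is $N$. Unless stated otherwise, $d\geq3$. We put $H_q=H\otimes_\Z\Fq$.

Elements of $X=\Kinf/A$ are written $u=\sum_{i\geq1}u_i\pi^i$. For $m\in A$, let $\langle m,u\rangle$ be the coefficient of $\pi$ in $mu$. The polynomial part of a Laurent series $y$ in $\pi$ is denoted by $[y]$.

We will often use the elementary fact behind the Chevalley--Warning theorem:
\begin{itemize}
\item[(CW)] If $f$ is a polynomial of degree $\leq i$ on an $\Fq$-vector space and $U$ is a subspace of dimension $l$, then $x\mapsto\sum_{y\in U}f(x+y)$ has degree $\leq i-l(q-1)$.
\end{itemize}

The genus formula \cite[Thm.~2.17]{GN} gives $g(\nn)=0$ for $d\leq2$ and $g(\nn)>0$ for $d\geq3$. For a prime level, $g(\nn)=q^{d-2}+q^{d-4}+\cdots$, the sum being over positive exponents. For the square of a prime of degree $2$, $g(\nn)=q^2-q$.

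\section{Preliminaries on modular forms over \texorpdfstring{$\Fq(T)$}{Fq(T)}}\label{sec-prelim}

Our normalizations are those of \cite{Arm24}; a general reference is \cite{GR}.

\subsection{Harmonic cochains as measures}
A cochain $F\in H$ is a function on $\GL_2(\Kinf)$. The rule $\mu_F(g\Oinf)=F(g)$ defines a $\Gamma_0(\nn)$-invariant measure of total mass zero on $\PP^1(\Kinf)$. Thus
\[
\mu_F(u+\pi^k\Oinf)=F\mat{\pi^k}{u}{0}{1},\qquad\text{and}\qquad c_1(F)=-\mu_F(\pi+\pi^2\Oinf)
\]
by \cite[(3.16)]{Gek}. The measure descends to an $\Fq^\times$-invariant measure on $X$. We use cuspidality in the following form:
\begin{itemize}
\item[(C)] Let $\gamma\in\GL_2(K)$ and let $\fa$ be a non-zero ideal with $\gamma\mat1{\fa}01\gamma^{-1}\subset\Gamma_0(\nn)$. Then the measure $D\mapsto\mu_F(\gamma D)$ has total mass zero on $\Kinf/\fa$.
\end{itemize}
Indeed, the measure of a large disc is a positive multiple of this mass, and it vanishes because $F$ has finite support modulo $\Gamma_0(\nn)$. These facts extend by linearity to $H\otimes_\Z R$ for any ring $R$.

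\subsection{Modular symbols}
Each $\alpha\in\Gamma_0(\nn)$ defines a cochain $F_\alpha\in H$, the sum of the translates of a path from a point to its image under $\alpha$ (see \cite[Section~3]{GR} and \cite{Tei92}). For a disc $D$ of $\Kinf$, let $\widetilde D$ be the closed disc of $\Cinf$ with the same center and radius. For any $z\in\Omega\cup\PP^1(K)$ we have the finite sum
\begin{equation}\label{eq-symbol}
\mu_{F_\alpha}(D)=\sum_{\gamma\in\Gamma_0(\nn)/\Fq^\times}\big(1_{\widetilde D}(\gamma\alpha z)-1_{\widetilde D}(\gamma z)\big).
\end{equation}

\subsection{Drinfeld modular forms}
The residue map is a Hecke-compatible isomorphism $M_{2,1}^{0,0}(\nn)\simeq H\otimes_\Z\Cinf$ \cite[6.5.3]{GR}. Up to a sign convention, its inverse is Teitelbaum's Poisson integral \cite{Tei91}
\[
f(z)=\int_{\PP^1(\Kinf)}\frac{d\mu_F(u)}{z-u}.
\]
Put $\mathsf e(z)=\exp_C(\widetilde\pi z)$, where $\exp_C$ is the Carlitz exponential and $\widetilde\pi$ its period. The uniformizer at infinity is $t(z)=1/\mathsf e(z)=\widetilde\pi^{-1}\sum_{a\in A}(z-a)^{-1}$. Hence $f(z)=\widetilde\pi\int_X(\mathsf e(z)-\mathsf e(u))^{-1}d\mu_F(u)$. Taking the coefficient of $t^q$ gives
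\begin{equation}\label{eq-b1}
b_1(f)=\widetilde\pi\int_X\mathsf e(u)^{q-1}\,d\mu_F(u).
\end{equation}

\section{Pairings and moments}\label{sec-pairings}

\subsection{Pairing for harmonic cochains}
Let $\cP_n$ be the space of homogeneous polynomials of degree $q-1$ in $u_1,\dots,u_n$ over $\Fq$, with $\cP_n=0$ for $n\leq0$. Let $\cP_n^\circ$ be the subspace spanned by the $\langle m,u\rangle^{q-1}$ with $\deg m<n$. Let $\cP$ and $\cP^\circ$ be the unions over $n$.

The space $\cP_n^\circ$ is spanned by the monomials whose multinomial coefficient is prime to $p$. By Lucas' theorem, it is therefore spanned by the products $\prod_{i=0}^{e-1}f_i^{p^i}$ with each $f_i$ homogeneous of degree $p-1$, and
\begin{equation}\label{eq-dim}
\dim\cP_n^\circ=\binom{n+p-2}{p-1}^e.
\end{equation}
Define $\iota:\cP\to H_q^\vee$ by $\iota(f)(F)=\int_Xf\,d\mu_F$. We say that $F$ \emph{kills} $f$ if this integral is zero. Polynomials of degree $<q-1$ always have integral zero, by (C) and $\Fq^\times$-invariance.

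\begin{lemm}\label{lem-hecke}
Let $F\in H_q$ and $f\in\cP$.
\begin{enumerate}
\item For any prime $P$, the cochain $F|V_P:g\mapsto F(\diag(P,1)g)$ kills $f$.
\item For any monic $m$, we have $\int f\,d\mu_{T_mF}=\int f(mu)\,d\mu_F$ and $c_1(T_mF)=\int\langle m,u\rangle^{q-1}d\mu_F$.
\end{enumerate}
In particular $r(\nn)=\dim\iota(\cP^\circ)$.
\end{lemm}

\begin{proof}
The integral of $f$ against $F|V_P$ is $\int\sum_{Py=u}f(y)\,d\mu_F(u)$. The inner sum is constant by (CW), which gives (1). For $P$ prime, $\mu_{T_PF}$ is the push-forward of $\mu_F$ under $u\mapsto Pu$, plus $\mu_{F|V_P}$ if $P\nmid N$. This gives the first formula of (2) for primes. It follows for all $m$ because $m\mapsto T_m$ is completely multiplicative modulo $p$. Finally $\int u_1^{q-1}d\mu_F=(q-1)\mu_F(\pi+\pi^2\Oinf)=c_1(F)$.
\end{proof}

\subsection{Pairing for Drinfeld modular forms}

\begin{prop}\label{prop-compare}
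The residue map identifies the right-kernel of $\pDMF$ with that of $\pF\otimes\Cinf$. Hence $\pDMF$ has rank $r(\nn)$, and it is perfect if and only if $r(\nn)=g(\nn)$.
\end{prop}

\begin{proof}
Identify the Banach space of continuous $\Fq$-linear maps $X\to\Cinf$ with the Tate algebra $\Cinf\langle Z\rangle$, sending $u_{i+1}$ to $Z^i$. The substitution $u\mapsto mu$ becomes multiplication by $m(Z)$. The map $\mathsf e$ becomes the Anderson--Thakur function $\omega=\sum_i\mathsf e(\pi^{i+1})Z^i$ \cite{AT}. It is a unit, because $|\mathsf e(\pi^i)|=|\widetilde\pi|q^{-i}$ for $i\geq1$.

Let $F\in H\otimes\Cinf$; its measure is bounded. By Lemma~\ref{lem-hecke} and \eqref{eq-b1}, $F$ lies in the right-kernel exactly when
\[
\int(m(Z)\ell_0)^{q-1}d\mu_F=0\quad\text{for all }m\in A,
\]
where $\ell_0=1$ for $\pF$ and $\ell_0=\omega$ for $\pDMF$. This integral is a polynomial of degree $q-1$ in the coefficients of $m$, so its vanishing extends to all $m\in\Cinf[Z]$. By density, both conditions say that $\int\ell^{q-1}d\mu_F=0$ for all $\ell\in\Cinf\langle Z\rangle$.

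For the last assertion, note that $\TT(\nn,\Cinf)$ is a quotient of $\TT(\nn,\Z)\otimes\Cinf$, so its dimension is at most $g(\nn)$.
\end{proof}

\subsection{A lower bound for the rank}

\begin{lemm}\label{lem-eval}
Let $f\in\cP_n$ satisfy $\iota(f)=0$. Then $f(a/c)=0$ for all $a,c\in A$ such that $\gcd(c,N)=1$ and $n+\deg c\leq d-1$.
\end{lemm}

\begin{proof}
We may assume $a\neq0$. There is $\alpha\in\Gamma_0(\nn)$ with $\alpha(0)=a/c$; we use \eqref{eq-symbol} with $z=0$. Suppose that $\gamma$ has bottom row $(c',d')$ with $c'\neq0$. Then $d'$ and $c'a+d'c$ are prime to $N$, hence non-zero. Moreover one of $|d'c|$ and $|c'a+d'c|$ is at least $|Na|$. Therefore
\[
|\gamma(a/c)-\gamma(0)|=\frac{|a|}{|d'|\,|c'a+d'c|}\leq\frac{|c|}{|N|}\leq q^{-n-1}.
\]
So these two points have the same first $n$ digits. Only the maps $z\mapsto\lambda z+b$ contribute to the integral, and $\iota(f)(F_\alpha)=(q-1)f(a/c)$.
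\end{proof}

\begin{prop}\label{prop-lower}
Let $l=\lceil\log_q(2d)\rceil$ and $n=d-1-(q-1)l$. Then $\iota$ is injective on $\cP_n$.
\end{prop}

\begin{proof}
Let $P_1,\dots,P_s$ be the primes of degree dividing $l$ that do not divide $N$. Their degrees add up to at least $q^l-d\geq n$. So the first $n$ digits give a surjection $\bigoplus_iP_i^{-1}A/A\to\Fq^n$. A non-zero $f\in\cP_n$ pulls back to a non-zero polynomial of degree $q-1$, and each of its monomials involves at most $q-1$ summands. Hence $f(a/c)\neq0$ for some $a$ and some product $c$ of at most $q-1$ of the $P_i$. Now apply Lemma~\ref{lem-eval}.
\end{proof}

With \eqref{eq-dim}, this proves the lower bound in Theorem~\ref{th-rank}(1).

\section{Vector bundles with Frobenius structure}\label{sec-bundles}

In this section $F\in H_q$ is fixed and $R$ denotes a noetherian $\Fq$-algebra. We write $\sigma$ for the $q$-Frobenius of $R$, acting trivially on $T$.

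\subsection{Flagged bundles and pairs}
A \emph{flagged bundle} over $R$ is a rank $2$ vector bundle $\cE$ on $\PP^1_R$ with a subsheaf $\cE(-\infty)\subset\cE'\subset\cE$ such that $\cE/\cE'$ is an invertible $R$-module. Its \emph{shift} is the flagged bundle $(\cE',\cE(-\infty))$; shifting is invertible. A \emph{pair} is a flagged bundle with a morphism $\tau:\sigma^*\cE\to\cE$ sending $\sigma^*\cE'$ into $\cE'$. Locally on $R$, $\det\tau$ is an element of $R$, well defined up to a unit.

For $m\in\Z$ and $u=\sum_{0<i<m}u_i\pi^i$ with $u_i\in R$, define $\cE_{m,u}$ as follows. Over the affine line it is $R[T]e_1\oplus R[T]e_2$. At infinity, $\cE$ has basis $(\pi^me_1,\,ue_1+e_2)$ and $\cE'$ has basis $(\pi^me_1,\,\pi(ue_1+e_2))$. Every extension $0\to\cO(-m)\to\cE\to\cO\to0$ with $\cO(-m)\subset\cE'$ has this form. A \emph{standard pair of index $m$} is a pair
\[
(\cE_{m,u},\diag(1,\eps))\qquad\text{with }\eps\in R\text{ and }u_i^q=\eps u_i\text{ for all }i.
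\]

\begin{lemm}\label{lem-local}
Let $(\cE,\tau)$ be a pair over a complete local ring $(R,\mm)$. Suppose that on the closed fiber $\det\tau=0$ and $\tau\circ\sigma^*\tau\neq0$. Then, after shifts and a finite free extension of $R$, the pair is isomorphic to a standard pair.
\end{lemm}

\begin{proof}
On the closed fiber, let $\cM_1$ be the line subbundle generated by the image of $\tau$. The map $\sigma^*\cM_1\to\cM_1$ is non-zero, hence an isomorphism since the degrees agree. Suppose that $\cM_i$ is a $\tau$-stable lift over $R/\mm^i$. As $\sigma$ maps $R/\mm^i$ to $R/\mm^{i+1}$, the subbundle $\cM_{i+1}=\tau(\sigma^*\cM_i)$ is defined over $R/\mm^{i+1}$, and it is a stable lift of $\cM_i$. In the limit we get a line subbundle $\cM\subset\cE$ with $\tau:\sigma^*\cM\simeq\cM$.

The map $\cM|_\infty\to\cE/\cE'$ commutes with $\tau$, so it is given by an element $x\in x^qR$. Thus $x$ is zero or a unit. If it is a unit, we shift once and replace $\cM$ by $\cM(-\infty)$. So we may assume $\cM\subset\cE'$. After an even number of further shifts, $\cE=\cE_{m,u}$ with $\cM$ spanned by $e_1$.

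Adjoining a $(q-1)$-th root of a unit, we get $\tau=\mat1\beta0\eps$ with $\beta\in R[T]$ and $u^\sigma+\beta\equiv\eps u\bmod\pi^m$. If $m\geq1$, this forces $\beta=0$ and $u_i^q=\eps u_i$. If $m\leq0$, then $u=0$ and $\deg\beta\leq-m$. In that case we adjoin the coefficients of a solution $\nu$ of $\nu^\sigma-\eps\nu+\beta=0$ with $\deg\nu\leq-m$, and change basis by $\mat1\nu01$.
\end{proof}

\subsection{The section attached to a cochain}
Let $\cE$ be a flagged bundle over $\Fq$ and $L$ a \emph{line} in $\cE|_\nn$, that is, a free direct summand of rank one over $A/\nn$. Choose a basis over $A$ in which $L$ is spanned by $e_2$. Choose $g\in\GL_2(\Kinf)$ such that $\cE$ and $\cE'$ are $g\Oinf^2$ and $g(\Oinf\oplus\pi\Oinf)$ at infinity. Then
\[
\widetilde F(\cE,L)=F(\diag(1,N)g)
\]
is independent of these choices, and it changes sign under the shift.

For a flagged bundle of degree $z$ over $R$, write $\det\cE=\Delta\otimes\cO(z)$ with $\Delta$ an invertible $R$-module, and put
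\[
\mathcal L(\cE)=\det R\Gamma(\cE)^{-1}\otimes\det R\Gamma(\cE')^{-1}\otimes\Delta^{z+3-d},
\qquad
\cN(\cE)=\Big(\textstyle\bigwedge^d_R\cE|_\nn\otimes\mathcal L(\cE)\Big)^{\otimes(q-1)}.
\]
These modules are unchanged by the shift, since $\det R\Gamma(\cE)=\det R\Gamma(\cE(-\infty))\otimes\Delta$. When $R=\Fq$, let $v_L$ generate $\bigwedge^dL\otimes\mathcal L(\cE)$. The tensor $v_L^{\otimes(q-1)}$ does not depend on the generator, and we set
\[
s_F(\cE)=\sum_L\widetilde F(\cE,L)\,v_L^{\otimes(q-1)}\in\cN(\cE).
\]

By a lemma of Drinfeld (see \cite[I.3]{Laf}), a pair with $\tau$ invertible comes, \'etale locally on $R$, from a flagged bundle over $\Fq$, and isomorphisms between such pairs locally come from $\Fq$. By descent we obtain an element $s_F(\cE,\tau)\in\cN(\cE)$ for every pair with $\tau$ invertible. It is compatible with isomorphisms and base change, and it changes sign under the shift.

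A unit $\eta$ defines an isomorphism $(\cE,\tau)\to(\cE,\eta^{1-q}\tau)$. It acts on $\bigwedge^d\cE|_\nn\otimes\mathcal L(\cE)$ with exponent $d-(z+2)-(z+1)+2(z+3-d)=3-d$. Hence, for every unit $\lambda$,
\begin{equation}\label{eq-homog}
s_F(\cE,\lambda\tau)=\lambda^{d-3}s_F(\cE,\tau).
\end{equation}

\subsection{Computation on standard pairs}
The extension defining $\cE_{m,u}$ trivializes $\mathcal L(\cE_{m,u})$. So $\cN(\cE_{m,u})=V\otimes R$, where $V=(\bigwedge^d_{\Fq}(A/\nn)^2)^{\otimes(q-1)}$. We grade $V$ by the weights of the torus $\diag(*,1)$, and write $V_i(L)$ for the part of weight $i$ of $v_L^{\otimes(q-1)}$.

For $x\in A/\nn$, let $L_x$ be the line spanned by $xe_1+e_2$. The coordinates of $v_{L_x}$ are the minors of the matrix of multiplication by $x$. So the coordinates of $V_i(L_x)$ are homogeneous of degree $i$ in $x$. For $i\leq q-1$ they include all products of $i$ entries of this matrix, so they span all forms of degree $i$.

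Suppose $m\geq1$. For $\bj=(j_1,\dots,j_{m-1})$ with non-negative entries and $|\bj|\leq q-1$, put
\begin{equation}\label{eq-vj}
v_\bj=\sum_{w,x}\mu_F\Big(\frac{w-x+\pi^m\Oinf}{N}\Big)\,w^\bj\,V_{q-1-|\bj|}(L_x)\ \in V.
\end{equation}
Here $w=\sum_{0<i<m}w_i\pi^i$ with $w_i\in\Fq$, $w^\bj=\prod w_i^{j_i}$, and $x\in A/\nn$. The map $(w,x)\mapsto(w-x)/N$ is a linear bijection onto $X/\pi^{m+d}\Oinf$. So the coordinates of the $v_\bj$, as linear forms in $F$, span $\iota(\cP_{m+d-1})$. We write $u^{*}=\prod_iu_i^{q-1}$ and $u^{*-\bj}=\prod_iu_i^{q-1-j_i}$.

\begin{prop}\label{prop-standard}
Consider a standard pair of index $m$ over $R$, where $\eps$ is not a zero divisor. Then $s_F\in V\otimes R[\eps^{-1}]$ lies in $V\otimes R$. It is divisible by $\eps$ if $F$ kills $\cP_{m+d-1}$. If $m\geq1$, then
\[
s_F\equiv(-1)^{m-1}\sum_\bj u^{*-\bj}v_\bj\pmod\eps.
\]
\end{prop}

\begin{proof}
By base change and faithful flatness, it suffices to treat the ring $R=\Fq[\eta,u_i]/(u_i^q-\eps u_i)$ with $\eps=\eta^{q-1}$. Then $R[\eta^{-1}]$ is a product of copies of $\Fq[\eta^{\pm1}]$, given by $u=\eta w$ with $w_i\in\Fq$. On the factor indexed by $w$, the matrix $\diag(1,\eta^{-1})$ is an isomorphism from the constant pair $\cE_{m,w}$ to our pair. It acts on $\det R\Gamma(\cE)$, $\det R\Gamma(\cE')$ and $\Delta$ by $\eta^{-1}$, $1$ and $\eta^{-1}$. It acts on the weight $i$ part of $\bigwedge^d$ by $\eta^{i-d}$. Since $z=-m$, we get
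\begin{equation}\label{eq-sw}
s_F|_{u=\eta w}=\eps^{m-2}\sum_{L,i}\widetilde F(\cE_{m,w},L)\,\eta^iV_i(L).
\end{equation}

We group the lines into orbits under the matrices $\mat1x01$. Let $L$ represent an orbit, with stabilizer the ideal $\fa\supset\nn$. Choose $\beta\in\GL_2(A)$ with $\beta L=L_0$, and put $\gamma=\diag(1,N)\beta$. Then
\[
\widetilde F\big(\cE_{m,w},\mat1x01L\big)=\mu_F\big(\gamma(w-x+\pi^m\Oinf)\big).
\]
This is a function of $w-x\in Y=\Kinf/(\fa+\pi^m\Oinf)$, and its sum over $Y$ is zero by (C). If the orbit is not $\{L_x\}$, then $L$ meets $(A/\nn)e_1$ non-trivially, so $v_L$ has no part of weight $0$. In that case $V_i(\mat1x01L)$ has degree at most $i-(q-1)$ in $x$.

Suppose $m\geq1$. Then $(w,x)\mapsto w-x$ is a bijection onto $Y$, where $x\in A/\fa$. Interpolating \eqref{eq-sw} gives
\[
\eps s_F=\sum_{w,L,i}\widetilde F(\cE_{m,w},L)\,\eta^iV_i(L)\prod_{k=1}^{m-1}\big(\eps-(u_k-\eta w_k)^{q-1}\big).
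\]
By invariance under $\diag(\Fq^\times,1)$, the right-hand side is a polynomial in $\eps$ and $u$. Expand it using $(u_k-y)^{q-1}=\sum_ju_k^{q-1-j}y^j$. Terms that are constant in $(w,x)$ sum to zero on each orbit. So the coefficient of $\eps^0$ vanishes, and only the orbit $\{L_x\}$ contributes to the coefficient of $\eps^1$. That coefficient is $(-1)^{m-1}\sum u^{*-\bj}v_\bj$, which proves all three assertions.

Suppose $m\leq0$. Either $Y=0$ and the orbit contributes nothing, or $A/\fa\to Y$ is surjective with kernel of dimension $1-m$. By (CW), the contribution of the orbit to $\sum_L\widetilde F\,V_i(L)$ is the integral of a polynomial on $Y$. Its degree is at most $i-(1-m)(q-1)$ for the orbit $\{L_x\}$, and at most $i-(2-m)(q-1)$ for the others. So the sum vanishes for $i<(2-m)(q-1)$. It also vanishes for $i=(2-m)(q-1)$ if $F$ kills $\cP_{m+d-1}$. Only multiples $i$ of $q-1$ contribute to \eqref{eq-sw}, so we are done.
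\end{proof}

\subsection{A family of pairs}
Fix $n\geq1$. We describe all pairs whose flagged bundle is $\cE_{n,u}$. With $g=\mat{\pi^n}u01$, the condition on $\tau\in M_2(R[T])$ is that $g^{-1}\tau g^\sigma$ be integral and upper triangular modulo $\pi$. Solving it gives
\[
\tau=\begin{pmatrix}\alpha&-[\xi]\\y&\delta\end{pmatrix},\qquad
\alpha=a+[yu],\quad\delta=b-[yu^\sigma],\quad\xi=\alpha u^\sigma-u(yu^\sigma+\delta).
\]
Here $a,b\in R$ and $y=y_0+\dots+y_{n-1}T^{n-1}$, and the coefficients $f_1,\dots,f_{n-1}$ of $\pi,\dots,\pi^{n-1}$ in $\xi$ must vanish. Let $f_n$ be the constant term of $\det\tau$, and put
\[
B=\Fq[u_1,\dots,u_{n-1},a,b,y_0,\dots,y_{n-1}]/(f_1,\dots,f_{n-1}),\qquad B_0=B/(f_n).
\]
The ring $B$ carries a universal pair, whose determinant is $f_n$.

\begin{lemm}\label{lem-family}
\begin{enumerate}
\item The ring $B_0$ is Cohen--Macaulay of pure dimension $n+1$, and $f_n$ is not a zero divisor in $B$. At each minimal prime of $B_0$, $\tau\circ\sigma^*\tau$ is non-zero over the residue field.
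\item The ideal $\fP=(u_1,\dots,u_{n-1},b)$ is a minimal prime of $B_0$, and
\[
(B_0)_\fP=\Fq(a,y)[u_1,\dots,u_{n-1}]/(u_1^q,\dots,u_{n-1}^q),
\]
with $b=0$ in this ring. The annihilator of $\fP$ in $B_0$ maps into $a^nu^*\Fq[a,y]$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We count dimensions over an algebraically closed field. Call $|k-k'|$ the type of $\cO(k)\oplus\cO(k')$. Suppose that $\cE_{n,u}$ has type $i+1\geq1$. Then it contains $\cO(-l)$ with $2l=n-1-i$. So there is a non-zero polynomial $c$ of degree $\leq l$ such that the coefficients of $\pi,\dots,\pi^{n-l-1}$ in $cu$ vanish. For each $c\in\PP^l$ these are independent linear conditions, leaving an $l$-dimensional space of $u$. Hence such $u$ form a set of codimension at least $i$. The same holds for $\cE'$, which is a twist of an extension of $\cO$ by $\cO(1-n)$.

Up to shifts, every flagged bundle is isomorphic to $\cE_{i+1,0}$, where $i+1$ is the larger of the types of $\cE$ and $\cE'$ \cite[II.1.6]{Trees}. The possible $\tau$ are then the triangular matrices with constant diagonal and with off-diagonal entry of degree $\leq i$. Those with $\det\tau=0$ form a set of dimension $i+2$. Those with $\tau\circ\sigma^*\tau=0$ form a set of dimension $i+1$.

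Thus $\dim B_0\leq n+1$, and the locus $\tau\circ\sigma^*\tau=0$ has dimension at most $n$. There are $2n+1$ variables, so $f_1,\dots,f_n$ is a regular sequence at every point of its zero locus. This proves (1).

(2) Let $I=(u_1,\dots,u_{n-1})$ and $J=(u_1^q,\dots,u_{n-1}^q,b)$ in the polynomial ring. Modulo $IJ$ we have $f_i\equiv au_i^q$ for $i<n$, and $f_n\equiv a(b-\sum_{i\geq1}y_iu_i^q)$. So $(f_1,\dots,f_n)$ is obtained from the generators of $J$ by a matrix $\mathsf C$ with $\det\mathsf C\equiv a^n\bmod I$. This gives the description of $(B_0)_\fP$.

If a regular sequence $(f_i)$ is obtained from a regular sequence $(x_i)$ by a square matrix, then the annihilator of $(x_i)$ modulo $(f_i)$ is generated by the determinant of that matrix \cite[Cor.~2.3.10]{BH}. We apply this along $V(\fP)$ to the generators of $\fP$. The determinant is $u^*\det\mathsf C$, which maps to $a^nu^*$.
\end{proof}

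\begin{prop}\label{prop-key}
Let $v_\bj$ be given by \eqref{eq-vj} with $m=n$. Suppose that $v_{\bj'}=0$ whenever $|\bj'|>|\bj|$. If $F$ kills $\cP_{n+d-2}$, then
\[
\mat10y1v_\bj\in V\otimes\Fq[y_0,\dots,y_{n-1}]
\]
has degree at most $d-3-n$. If $n=1$, it has degree at most $d-3$ for every $F$.
\end{prop}

\begin{proof}
Let $s\in V\otimes B[f_n^{-1}]$ be the value of $s_F$ on the universal pair. By Lemma~\ref{lem-family}(1), divisibility by powers of $f_n$ in $B$ can be tested in the completions of $B$ at the minimal primes of $B_0$. There Lemma~\ref{lem-local} and Proposition~\ref{prop-standard} apply, so $s\in V\otimes B$. Let $\bar s$ be its image in $V\otimes B_0$.

Let $m$ be the index of the standard pair obtained at a minimal prime. Over the residue field, one of $\cE$ and $\cE'$ has type $|m|$. These types are at most $n$ and $n-1$ respectively, so $m\leq n$. If $m=n$, then $u=0$ and the image of $\tau$ has degree $-n$. This forces $b=0$, so the prime is $\fP$. Hence, if $F$ kills $\cP_{n+d-2}$, then $\bar s$ vanishes in the localization at every minimal prime other than $\fP$.

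Next we compute $\bar s$ at $\fP$. Over the residue field,
\[
a^{-1}\tau=h_0\diag(1,0)(h_0^\sigma)^{-1}\qquad\text{with }h_0=\mat10{y/a}1 .
\]
Apply the proof of Lemma~\ref{lem-local} to $(\cE_{n,u},a^{-1}\tau)$ over $\widehat B_\fP$. No shift is needed, and by Hensel's lemma no extension is needed. We get an isomorphism $h$ onto this pair from a standard pair on some $\cE_{n,\tilde u}$, and we may choose $h$ to reduce to $h_0$.

In $(B_0)_\fP$ we have $\tilde u_i\equiv u_i$ modulo the square of the maximal ideal. Indeed, $u$ and $\tilde u$ give the classes of two first-order deformations of $\cO(-n)\oplus\cO$ in $H^1(\mathcal End)=H^1(\cO(-n))$. These classes are conjugate under $h_0$, which acts trivially on that space.

The unipotent automorphism $h_0$ also acts trivially on $\mathcal L$. So \eqref{eq-homog} and Proposition~\ref{prop-standard} give, in $V\otimes(B_0)_\fP$,
\[
u^\bj\bar s=\pm a^{d-3}u^\bj\sum_{|\bj'|\leq|\bj|}\tilde u^{*-\bj'}h(v_{\bj'})=\pm a^{d-3}u^*\,h_0v_\bj .
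\]
The second equality holds because $u^*$ is the only non-zero monomial of degree $\geq(n-1)(q-1)$.

If $n=1$, then $B_0=\Fq[a,b,y_0]/(ab)$. So $a^{d-3}h_0v_\bj$ is a polynomial in $a$ and $y_0$, which is the last assertion. For any $n$, if $F$ kills $\cP_{n+d-2}$, then $\fP u^\bj\bar s$ vanishes at all minimal primes, hence in $V\otimes B_0$. By Lemma~\ref{lem-family}(2), $a^{d-3-n}h_0v_\bj$ is a polynomial in $a$ and $y$. This is the required degree bound.
\end{proof}

\section{Upper bounds for the rank}\label{sec-upper}

\begin{theo}\label{th-sturm}
For every $\nn$ we have $\iota(\cP)=\iota(\cP_{2d-4})$. If $\nn$ is square-free, this space has dimension at most $\rho(q,d)$.
\end{theo}

Since $\dim\cP_{2d-4}=\binom{2d+q-6}{q-1}$, this implies Theorem~\ref{th-rank}(2).

\begin{proof}
Let $n\geq d-2$ and suppose that $F$ kills $\cP_{n+d-2}$. Then $d-3-n<0$, so Proposition~\ref{prop-key} gives $v_\bj=0$ for all $\bj$, by descending induction on $|\bj|$. Thus $F$ kills $\cP_{n+d-1}$. By induction on $n$, a cochain that kills $\cP_{2d-4}$ kills $\cP$. This is the first assertion.

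Now let $\nn$ be square-free, and identify $A/\nn\otimes\overline\FF_q$ with $\overline\FF_q^{\,d}$. For $z$ in this algebra, let $Q_\bj(z)$ be the weight $0$ coordinate of $\mat10z1v_\bj$. For $V_i(L_x)$ with $i\leq q-1$, the corresponding coordinate is the part of degree $i$ in $z$ of $\prod_k(1+x_kz_k)^{q-1}$, namely $(-1)^i\sum_{|\mathbf a|=i}x^{\mathbf a}z^{\mathbf a}$. So $Q_\bj$ is a form of degree $q-1-|\bj|$ in $d$ variables, and it determines $v_\bj$. Proposition~\ref{prop-key} bounds the degree of $Q_\bj(z+y)$ in $y$. In the basis $1,T,\dots,T^{d-1}$, this is the degree of $Q_\bj$ in the first $n$ variables.

Taking $n=1$, we see that $\dim\iota(\cP_d)$ is at most the coefficient of $Z^{q-1}$ in
\[
(1+Z+\dots+Z^{d-3})/(1-Z)^{d-1}.
\]
For $2\leq n\leq d-3$, the quotient $\iota(\cP_{n+d-1})/\iota(\cP_{n+d-2})$ is dual to the space of families $(v_\bj)$ coming from cochains that kill $\cP_{n+d-2}$. In such a family, $v_\bj=0$ when $j_{n-1}=0$. Filter this space by the largest $|\bj|$ with $v_\bj\neq0$. Proposition~\ref{prop-key} bounds each graded piece, so the dimension is at most the coefficient of $Z^{q-1}$ in
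\[
\frac{Z}{(1-Z)^{n-1}}\cdot\frac1{(1-Z)^{d-n}}\sum_{i=0}^{d-3-n}\binom{i+n-1}{i}Z^i .
\]
Since $\sum_{n=1}^{d-3-i}\binom{i+n-1}{i}=\binom{d-3}{i+1}$, all these series add up to $(1+Z)^{d-3}/(1-Z)^{d-1}$.
\end{proof}

For $q=p$, this already gives the upper bound in Theorem~\ref{th-rank}(1). In general that bound follows from \eqref{eq-dim} and the next statement.

\begin{coro}
There is an integer $\kappa$, depending only on $q$, such that $\iota(\cP^\circ)=\iota(\cP^\circ_{\kappa d})$.
\end{coro}

\begin{proof}
Map $\cR=\Fq[z_1,\dots,z_{q-1}]$ linearly onto $\cP$ by $\prod z_j^{i_j}\mapsto\prod u_{i_j+1}$. The subspace $\cR_n$ of polynomials of degree $\leq n$ in each variable maps onto $\cP_{n+1}$. The substitution $u\mapsto mu$ corresponds to multiplication by $\prod_jm(z_j)$.

Let $S=\Fq[\varsigma_1,\dots,\varsigma_{q-1}]$ be generated by the elementary symmetric polynomials, and let $S_n$ be the part of degree $\leq n$ in the $\varsigma_i$. The products $\prod_j(z_j-\lambda)$ with $\lambda\in\Fq$ span $S_1$. By Lemma~\ref{lem-hecke}, $W=\iota(\cP)$ is therefore a quotient of $\cR$ as an $S$-module. Moreover $S$ maps onto $\cP^\circ$, and $S_n$ maps into $\cP_{n+1}^\circ$.

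The morphism $(\PP^1)^{q-1}\to\mathrm{Sym}^{q-1}\PP^1=\PP^{q-1}$ is finite, so $\bigoplus\cR_n$ is a finitely generated module over $\bigoplus S_n$. Thus there are $\omega_1,\dots,\omega_k\in\cR$, depending only on $q$, such that $\cR_n\subset\sum_jS_n\omega_j$ for all $n$. By Theorem~\ref{th-sturm}, the image of $\varsigma_i^{2d}\omega_j$ in $W$ lies in the image of $\sum_{j'}S_{2d-1}\omega_{j'}$. Taking a determinant, we find for each $i$ an element of $\varsigma_i^{2dk}+S_{2dk-1}$ that annihilates $W$. Hence $S/\mathrm{Ann}(W)$ is spanned by the monomials whose exponents are all less than $2dk$. We may take $\kappa=2k(q-1)$.
\end{proof}

\section{Levels with perfect pairings}\label{sec-perfect}

\subsection{Square-free levels of degree four}
Here we use a variant of Section~\ref{sec-bundles} for the trivial bundle, with the $p$-Frobenius in place of $\sigma$. The types of monomials used below are those of Bardoe and Sin \cite{BS}.

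\begin{prop}\label{prop-four}
If $\nn$ is square-free of degree $4$ with no factor of degree $1$, then $r(\nn)=g(\nn)$.
\end{prop}

\begin{proof}
Let $F\in H_q$ kill $\cP^\circ$. We show that $F=0$ in three steps.

\emph{Step 1: a tensor that determines $F$.} Put $E=\Fq\times A/\nn$. A flag on $\cO^2$ and a line in $(A/\nn)^2$ together form a point of $\PP^1(E)$. So $\widetilde F$ gives a $\GL_2(\Fq)$-invariant function $G$ on $\PP^1(E)$. By harmonicity, $G$ determines $F$: the value on an edge of types $(i,i+1)$ with $i\geq1$ is a sum of values on edges of types $(i-1,i)$. On affine points,
\[
G(\lambda,x)=-\psi(\lambda-x),\qquad\text{where }\psi(x)=\mu_F(x/N+\pi^5\Oinf).
\]
The set $\PP^1(E)$ is a product of projective lines over fields, and the sum of $G$ along each factor is zero. For the factor $\Fq$, this is harmonicity. For a prime $P\mid N$, the sum defines a cuspidal cochain of level $N/P$, and $g(N/P)=0$.

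For $i\in\Z/e\Z$, let $\Sigma_i$ be the set of the five ring homomorphisms $\chi:E\to\overline\FF_q$ that extend $\lambda\mapsto\lambda^{p^i}$ on $\Fq$. Consider the following polynomial in variables $X_\chi,Y_\chi$:
\[
s=\sum_{(l_1:l_2)\in\PP^1(E)}G(l_1:l_2)\prod_i\prod_{\chi\in\Sigma_i}\big(\chi(l_1)X_\chi+\chi(l_2)Y_\chi\big)^{p-1}.
\]
Its value at $(X_\chi,Y_\chi)=(\chi(l_2'),-\chi(l_1'))$ is the sum of $G$ over the points that differ from $(l_1':l_2')$ in every factor. This equals $\pm G(l_1':l_2')$. So it suffices to prove $s=0$.

\emph{Step 2: vanishing of the low terms.} Consider a monomial in variables indexed by the $\chi$, of degree $n_i$ in those from $\Sigma_i$. Its \emph{type} is the solution $\bk=(k_i)$ of $n_i=pk_i-k_{i-1}$, that is,
\[
k_i=\frac1{q-1}\sum_{j=0}^{e-1}p^jn_{i+1+j}.
\]
Types add under multiplication, and a non-zero integral type is at least $\mathbf1=(1,\dots,1)$ in every coordinate. Write $s=\sum s_\bk$ according to the type in the $X_\chi$. Only integral types occur, by invariance under $\diag(\Fq^\times,1)$.

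Use the vanishing sums to eliminate the point $(1:0)$ in each factor. Each coefficient of $s_\bk$ is then a combination of sums $\sum_{x\in E}G(x)\prod\chi(x)^{a_\chi}$ of integral type $\leq\bk$. Write $x=(\lambda,\lambda-x')$ and sum over $\lambda\in\Fq$. This sum vanishes unless the monomial in $\lambda$ has non-zero integral type. We are left with sums $\sum\psi(x')\prod\chi(x')^{b_\chi}$ of integral type $\leq\bk-\mathbf1$. Those of type $\mathbf0$ vanish by (C). Those of type $\mathbf1$ are integrals of elements of $\cP_4^\circ\otimes\overline\FF_q$, so they vanish too. Thus
\begin{equation}\label{eq-types}
s_\bk=0\quad\text{unless }\bk\geq\mathbf2\text{ and }\bk\neq\mathbf2.
\end{equation}

\emph{Step 3: degeneration.} Let $g=(g_i)\in\GL_2^e$ act on $s$, with $g_i$ acting on the span of $X_\chi,Y_\chi$ for each $\chi\in\Sigma_i$. The Lang map $g\mapsto\tau=(g_{i+1}(g_i^{(p)})^{-1})_i$ is a Galois covering of $\GL_2^e$ with group $\GL_2(\Fq)$, and this group fixes $s$. So
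\[
\Phi(\tau)=\Big(\prod_i\det\tau_i\Big)^3\,g\cdot s
\]
is a regular function of $\tau\in\GL_2^e$. Multiplying each $g_i$ by a scalar $\eta_i^{-1}$ multiplies $\tau_i$ by $\eps_i=\eta_i^p/\eta_{i+1}$, and multiplies $g\cdot s$ by $\prod\eps_i^{-5}$. So $\Phi$ is homogeneous of degree $1$ in each $\tau_i$. Taking $g_i=\diag(1,\eta_i^{-1})$ gives
\[
\Phi\big((\diag(1,\eps_i))_i\big)=\sum_\bk s_\bk\prod_i\eps_i^{k_i-2}.
\]
By \eqref{eq-types}, the pull-back of $\Phi$ under the map
\[
\GL_2^e\times\mathbb A^e\to M_2^e,\qquad(h,\eps)\mapsto\big(h_{i+1}\diag(1,\eps_i)(h_i^{(p)})^{-1}\big)_i
\]
is regular, and it vanishes at $\eps=0$.

By the Fitting decomposition, the image of this map contains every $\tau$ whose semilinear composite is neither invertible nor nilpotent. Such $\tau$ are dense in each divisor $\det\tau_i=0$, and in the intersection of all these divisors. So $\Phi$ has no poles, and is therefore multilinear. It vanishes when all the $\tau_i$ are singular. Singular matrices span $M_2$, so $\Phi=0$ and $s=0$.
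\end{proof}

\subsection{The square of a quadratic prime}

\begin{prop}\label{prop-square}
Let $N=P^2$ with $P$ prime of degree $2$. Then $r(\nn)=g(\nn)$ if and only if $q=2$.
\end{prop}

\begin{proof}
Recall that $g(\nn)=q^2-q$. If $q=2$, Lemma~\ref{lem-eval} applied to $1/T$ and $1/(T+1)$ shows that $\iota$ is injective on $\cP_2=\cP_2^\circ$. So $r(\nn)=2=g(\nn)$.

For general $q$, let $F\in H$. For $x\in A/\nn$ put $\psi(x)=\mu_F(x/N+\pi^5\Oinf)$ and $\phi(x)=\mu_F(x/N+\pi^4\Oinf)$. Both vanish when $x$ is not a unit. To see this, apply (C) to the complement of the disc, taking $\gamma\in\SL_2(A)$ with $\gamma\infty=x/N$, and $\fa=\nn$ if $x=0$, $\fa=A$ otherwise. If $x\bar x\equiv1\bmod N$, the matrix $\mat{\bar x}{*}{-N}{x}\in\SL_2(A)$ maps $x/N+\pi^5\Oinf$ onto the complement of $-\bar x/N+\pi^4\Oinf$. Hence $\psi(x)=-\phi(x^{-1})$ for units $x$.

Write $A/\nn=\FF_{q^2}[\varpi]/(\varpi^2)$ and $x=x_0+x_1\varpi$. The function $\phi$ is invariant under the affine group of $\Fq$. So it vanishes for $x_0\in\Fq$, and otherwise $\phi(x)=G(x_1/(x_0-x_0^q))$ for a function $G$ on $\FF_{q^2}$. We have $\sum G=0$ in $\Z$, since $\sum\phi=0$.

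The space $\cP_4\otimes\FF_{q^2}$ is spanned by the functions $x_0^{a+qa'}x_1^{b+qb'}$ with $a+a'+b+b'=q-1$. Since $x^{-1}=x_0^{-1}-x_1x_0^{-2}\varpi$, the sum of such a function against $\psi$ is a multiple of $\sum_zG(z)z^{b+qb'}$, by a constant independent of $F$. Counting the pairs $(b,b')\neq(0,0)$ and using Theorem~\ref{th-sturm}, we get $r(\nn)\leq\binom{q+1}2-1$. This is less than $q^2-q$ when $q>2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-perfect}}
By Proposition~\ref{prop-compare} and Gekeler's theorem, we must decide when $r(\nn)=g(\nn)$. Equality is trivial for $d\leq2$, and for $d=3$ it is \cite[Thm.~4.1]{PW}. Let $d\geq4$.

Suppose that $N=PN'$ with $P$ prime and $\deg N'\geq3$. Take a cuspidal cochain $F$ of level $N'$ that is non-zero modulo $p$. By Lemma~\ref{lem-hecke}, $F|V_P$ is a non-zero element of the right-kernel at level $\nn$. This covers all composite levels of degree $\geq5$, and the levels of degree $4$ with a linear factor. The other levels of degree $4$ are covered by Propositions~\ref{prop-four} and~\ref{prop-square}.

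There remain the primes of degree $\geq5$, which are the case treated in \cite{Arm24}. Theorem~\ref{th-sturm} gives another proof. Replacing $\binom{d-3}i$ in the definition of $\rho$ by the Eulerian number $A(d-2,i)\geq\binom{d-3}i$ gives $q^{d-2}$, by Worpitzky's identity. So $r(\nn)\leq\rho(q,d)\leq q^{d-2}<g(\nn)$.\qed

\section{The case \texorpdfstring{$q=2$}{q=2} and open questions}\label{sec-two}

For $q=2$ we obtain the matching lower bound from an analog of the Rademacher function, combined with the argument of Ihara's lemma \cite{Ih}. The end of the proof is a special case of the computation of the abelianization of $\SL_2$ over $S$-integers; see \cite{MRV}.

\begin{proof}[Proof of Theorem~\ref{th-rank}(3)]
Here $m\mapsto\langle m,\cdot\rangle$ identifies $A$ with $\cP=\cP^\circ$. By Lemma~\ref{lem-hecke}, the kernel of $\iota$ is an ideal $(\nu)$, and the Hecke algebra modulo the left-kernel is $A/(\nu)$. Theorem~\ref{th-sturm} gives $\deg\nu\leq2d-4$. So it suffices to show that $(N^2-1)/(T^2+T)^2$ divides $\nu$. Note that $\nu$ annihilates $\int u\,d\mu_F\in X$ for every $F$.

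Let $\Gamma_\infty=\mat1A01$. For $z,z'\in\Omega$, consider the convergent series
\[
E_N(z,z')=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(\nn)}(\gamma z-\gamma z')=\sum_{\substack{\gcd(c,c')=1\\N\mid c}}\frac{z-z'}{(cz+c')(cz'+c')},
\]
and define $E_1$ in the same way for $\SL_2(A)$. Splitting the sum for $E_1(Nz,Nz')$ according to whether $N$ divides $c'$ gives
\begin{equation}\label{eq-E}
(N^2-1)E_N(z,z')=NE_1(Nz,Nz')-E_1(z,z').
\end{equation}

The series $E_1$ is invariant under the diagonal action of $\SL_2(A)$, and $E_1(z,z')+E_1(z',z'')=E_1(z,z'')$. So $\Psi(\alpha)=E_1(\alpha z,z)$ is a homomorphism on $\SL_2(A)$, independent of $z$. Letting $z$ move away from $\Kinf$ gives $\Psi\mat1b01=b$. The conjugates of these matrices generate $\SL_2(A)$, so $\Psi$ takes values in $A$.

For $\alpha\in\Gamma_0(\nn)$ we have $E_N(\alpha z,z)\equiv\int u\,d\mu_{F_\alpha}$ modulo $A$. To see this, work modulo $A$ and modulo elements of absolute value $\leq2^{-k}$. By \eqref{eq-symbol}, the integral is obtained from $\sum_\gamma(\gamma\alpha z-\gamma z)$ by deleting the points at distance $>2^{-k}$ from $\Kinf$. These points are finite in number, and they cancel under $\gamma\mapsto\gamma\alpha$. Now let $k\to\infty$.

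Put $\delta=\diag(N,1)$ and $\nu'=(N^2-1)/\gcd(\nu,N^2-1)$. By \eqref{eq-E},
\[
N\Psi(\delta\alpha\delta^{-1})\equiv\Psi(\alpha)\pmod{\nu'}\qquad\text{for all }\alpha\in\Gamma_0(\nn).
\]
The group $\SL_2(A[1/N])$ is the amalgam of $\SL_2(A)$ and $\delta^{-1}\SL_2(A)\delta$ along $\Gamma_0(\nn)$ \cite[II.1.4]{Trees}. So $\Psi\bmod\nu'$ extends to it. Every subgroup of finite index in $\SL_2(A[1/N])$ is a congruence subgroup \cite[Thm.~2]{Ser}. Hence $\Psi\bmod\nu'$ factors through some $\SL_2(A/\fa)$, where necessarily $\nu'\mid\fa$.

Conjugating $\mat1101$ by diagonal matrices shows that every unit of $A/(\nu')$ has square $1$. This forces $\nu'\mid(T^2+T)^2$, which is what we needed.
\end{proof}

In particular, the bound $2d-4$ of Theorem~\ref{th-sturm} is optimal for $q=2$. We have not obtained the exact rank for general $q$. We end with two questions.
\begin{itemize}
\item Is $r(\nn)=\rho(p,d)^e$ for every prime $\nn$ of degree $d\geq3$? This holds for $q=2$. It also holds for $d\leq4$, since $\rho(p,3)=p$ and $\rho(p,4)=p^2$. For $q=p$ we have proved the upper bound, and only the reverse inequality is missing.
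\item How does the exact rank depend on the repeated factors of $\nn$? Propositions~\ref{prop-four} and~\ref{prop-square} show that it is not a function of $q$ and $d$ alone.
\end{itemize}

\begin{thebibliography}{MRV25}

\bibitem[AT90]{AT} G. Anderson and D. Thakur, \emph{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. 132 (1990).

\bibitem[Arm11]{Arm11} C. Armana, \emph{Coefficients of Drinfeld modular forms and Hecke operators}, J. Number Theory 131 (2011).

\bibitem[Arm24]{Arm24} C. Armana, \emph{Non-perfect pairings between Hecke algebra and modular forms over function fields}, arXiv:2408.11473.

\bibitem[AW20]{AW} C. Armana and F.-T. Wei, \emph{Sturm-type bounds for modular forms over function fields}, arXiv:2003.00815.

\bibitem[BS00]{BS} M. Bardoe and P. Sin, \emph{The permutation modules for $\GL(n+1,\Fq)$ acting on $\PP^n(\Fq)$ and $\Fq^{n+1}$}, J. London Math. Soc. 61 (2000).

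\bibitem[BH98]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[Dri87]{Dri} V. Drinfeld, \emph{Cohomology of compactified moduli varieties of $F$-sheaves of rank $2$}, Zap. Nauchn. Sem. LOMI 162 (1987).

\bibitem[Gek95]{Gek} E.-U. Gekeler, \emph{Analytical construction of Weil curves over function fields}, J. Th\'eor. Nombres Bordeaux 7 (1995).

\bibitem[GN95]{GN} E.-U. Gekeler and U. Nonnengardt, \emph{Fundamental domains of some arithmetic groups over function fields}, Internat. J. Math. 6 (1995).

\bibitem[GR96]{GR} E.-U. Gekeler and M. Reversat, \emph{Jacobians of Drinfeld modular curves}, J. reine angew. Math. 476 (1996).

\bibitem[Iha75]{Ih} Y. Ihara, \emph{On modular curves over finite fields}, in Discrete subgroups of Lie groups and applications to moduli, Oxford University Press, 1975.

\bibitem[Laf97]{Laf} L. Lafforgue, \emph{Chtoucas de Drinfeld et conjecture de Ramanujan--Petersson}, Ast\'erisque 243 (1997).

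\bibitem[MRV25]{MRV} B. Mirzaii, B. Ramos and T. Verissimo, \emph{Abelianization of $\SL_2$ over Dedekind domains of arithmetic type}, arXiv:2506.12638.

\bibitem[PW16]{PW} M. Papikian and F.-T. Wei, \emph{On the Eisenstein ideal over function fields}, J. Number Theory 161 (2016).

\bibitem[Ser70]{Ser} J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $\SL_2$}, Ann. of Math. 92 (1970).

\bibitem[Ser80]{Trees} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Tei91]{Tei91} J. Teitelbaum, \emph{The Poisson kernel for Drinfeld modular curves}, J. Amer. Math. Soc. 4 (1991).

\bibitem[Tei92]{Tei92} J. Teitelbaum, \emph{Modular symbols for $\Fq(T)$}, Duke Math. J. 68 (1992).

\end{thebibliography}

\end{document}
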